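\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title[Non-uniqueness of entropy solutions]{Non-uniqueness of entropy solutions to the
Shigesada-Kawasaki-Teramoto system with detailed balance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The non-uniqueness of entropy solutions to the Shigesada-Kawasaki-Teramoto population
model is proved for three or more species, in any space dimension, and for arbitrary
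smooth reaction terms. The diffusion coefficients are positive and satisfy detailed
balance, no external force is applied, and the initial datum is a positive step function.
A continuum of solutions is constructed. They are bounded, strictly positive, and smooth
for positive times, and they satisfy the entropy identity. In particular, neither
finite-energy weak solutions nor renormalized solutions are unique. The proof is based on
a linearly unstable self-similar solution, in which the Gaussian tail of a slow species
creates a delayed feedback between two fast species.
\end{abstract}

\maketitle


\section{Introduction}

The entropy method provides global weak solutions to the population model of Shigesada,
Kawasaki, and Teramoto (SKT), but it does not tell whether they are determined by their
initial data. Chen and J\"ungel \cite{ChJu19} proved that they are, as long as a positive
Lipschitz continuous solution exists. In this paper, we show that they are not in general.
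Uniqueness fails already for three species and piecewise constant data, under the
structural hypotheses of \cite{ChJu19}, and among solutions that are classical for $t>0$.

The model describes the densities $u=(u_1,\ldots,u_n)$ of $n$ species in a bounded domain
$\Omega\subset\R^d$ by
\begin{equation}\label{1.eq}
  \pa_t u_i-\Delta F_i(u)=f_i(u),\qquad
  F_i(u)=u_i\bigg(a_{i0}+\sum_{j=1}^n a_{ij}u_j\bigg),\qquad i=1,\ldots,n,
\end{equation}
together with the no-flux and initial conditions
\begin{equation}\label{1.bic}
  \na F_i(u)\cdot\nu=0\quad\mbox{on }\pa\Omega,\qquad u(\cdot,0)=u^0\quad\mbox{in }\Omega.
\end{equation}
The diffusion matrix is $A(u)=F'(u)$. The detailed-balance condition requires that
$\pi_ia_{ij}=\pi_ja_{ji}$ for some $\pi_i>0$. After multiplying the densities by
constants, it means that $(a_{ij})_{i,j=1}^n$ is symmetric. In this case, the entropy
density $h(u)=\sum_i u_i(\log u_i-1)$ satisfies, for $z\in\R^n$,
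\begin{equation}\label{1.pos}
  z\cdot h''(u)A(u)z=\sum_{i=1}^n a_{i0}\frac{z_i^2}{u_i}
  +\frac12\sum_{i,j=1}^n a_{ij}\bigg(\sqrt{\frac{u_j}{u_i}}\,z_i
  +\sqrt{\frac{u_i}{u_j}}\,z_j\bigg)^2.
\end{equation}


\subsection{State of the art}

The model was proposed in \cite{SKT79}. Local classical solutions follow from Amann's
theory \cite{Ama90,Ama93}. Global weak solutions were obtained in \cite{ChJu04} for two
species and in \cite{CDJ18} for $n$ species, under detailed balance or weak
cross-diffusion; other sufficient conditions are given in \cite{CJW23,DuHu26}. For
entropy-dissipating reactions of arbitrary growth, global renormalized solutions exist
\cite{ChJu17}.

Uniqueness is known under additional assumptions. Pham and Temam \cite{PhTe19} treated
two species with a positive definite diffusion matrix, and a special class of systems is
covered by \cite{ChJu18}. Bansaye, Moussa, and Mu\~noz-Hern\'andez \cite{BMM21} proved the
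uniqueness of bounded solutions for two species without self-diffusion if one solution
satisfies $a_{12}a_{21}\|u_1\|_{L^\infty}\|u_2\|_{L^\infty}<a_{10}a_{20}$. The work closest
to ours is the weak-strong uniqueness theorem of \cite{ChJu19}, which builds on Fischer's
result for reaction-diffusion systems \cite{Fis17}. It was recently extended to broad
classes of systems in \cite{GHJ26}, where the uniqueness of weak solutions is described as
typically out of reach.

On the negative side, non-uniqueness was shown in \cite{CJSY26,ElPa26} for a different,
degenerate system with a common pressure, two different drifts, and segregated data.
Nowhere smooth solutions to parabolic systems, and non-uniqueness among them, were obtained
by convex integration in \cite{MRS05}. Neither mechanism is used here: our solutions are
smooth for $t>0$, and the system is uniformly parabolic on their range. We know of no
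earlier example of non-uniqueness for the unforced SKT system in the class of entropy
solutions.


\subsection{Key ideas}

The relative entropy between two bounded positive solutions $u$ and $v$ grows at most at
the rate $C(1+\|\na v(t)\|_{L^\infty}^2)$. If the initial datum has a jump, this rate is of
order $1/t$, which leaves room for a perturbation of size $t^\alpha$ to emerge from zero.
This happens when a self-similar solution $U(x/\sqrt t)$ is linearly unstable in similarity
variables. The scenario is due to Jia and \v{S}ver\'ak \cite{JiSv15}. It was realized for
forced fluid equations by Vishik \cite{Vis18} and by Albritton, Bru\'e, and Colombo
\cite{ABC22}, and for the Keller-Segel system in \cite{LuPa26}. From \cite{Vis18,ABC22} we
take the idea of treating the similarity drift as a small perturbation of a steady problem.
The passage from linear to nonlinear instability follows Grenier's method of high-order
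approximate solutions \cite{Gre00}.

The main task is to find an unstable profile without a force and in spite of the entropy.
We use two fast species and a slow one. In the limit of large separation, the third species
is a frozen environment $\eta(y)$, given by an error function, and the other two solve
$$
  \pa_tu_1=\big(u_1(1+\eta+u_2)\big)_{yy},\qquad \pa_tu_2=\big(u_2(1+u_1)\big)_{yy}.
$$
For $\eta=0$, the difference $u_1-u_2$ solves the heat equation. The environment destroys
this cancellation. We linearize at the steady state for which both brackets equal
$e^{2X}$, with $X$ large. Far in its tail, $\eta$ is an exponential ramp $e^{2s}$ in a
rescaled variable $s$. The linearized system then has a fast field $\gamma$ and a slow field
$\psi$. The fast field is almost constant along the ramp and generates the slow field near
$s=X$. The slow field diffuses back to $s=0$, where it acts on the fast one with a gain of
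order $e^{X/2}$. For a mode with growth rate $2\mu^2$, this leads to the characteristic
equation
$$
  \tfrac12+\beta_0\,e^{(1/2-\mu)X}\approx0,\qquad \beta_0>0,
$$
which has roots near $\mu=1/2$. Thus, a delayed feedback with large gain produces an
oscillatory instability. We do not know of an earlier use of this mechanism for
cross-diffusion systems.


\subsection{Main results}

We work in a class that is smaller than the usual classes of generalized solutions.

\begin{definition}\label{def.sol}
We call $u$ a {\em regular entropy solution} to \eqref{1.eq}-\eqref{1.bic} on $(0,T)$ if
\begin{enumerate}
\item[\rm (i)] $u$ is smooth in $\overline\Omega\times(0,T]$ and solves the equations and
the boundary conditions there in the classical sense;
\item[\rm (ii)] $c\le u_i\le C$ for some $C>c>0$ and all $i$,
$u\in L^2(0,T;H^1(\Omega))\cap C^0([0,T];L^2(\Omega))$, and $u(0)=u^0$;
\item[\rm (iii)] for all $t\in(0,T]$,
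$$
  \int_\Omega h(u(t))dx+\int_0^t\!\!\int_\Omega\na u:h''(u)A(u)\na u\,dxds
  =\int_\Omega h(u^0)dx+\int_0^t\!\!\int_\Omega f(u)\cdot h'(u)dxds.
$$
\end{enumerate}
\end{definition}

Such a function is a weak solution in the sense of \cite{CDJ18} and a renormalized solution
in the sense of \cite{ChJu17,ChJu19}. Indeed, the chain rule holds on $(\tau,T)$, and (ii)
allows us to let $\tau\to0$. For the same reason, (iii) follows from (i) and (ii).

\begin{theorem}[Non-uniqueness]\label{thm.main}
Let $n\ge3$. There exist $a_{i0}>0$, $a_{ij}=a_{ji}>0$ $(i,j=1,\ldots,n)$, and
$u^+,u^-\in(0,\infty)^n$ with the following property. Let $d\ge1$, $\Omega=(-1,1)^d$,
$f\in C^\infty((0,\infty)^n;\R^n)$, and
$$
  u^0(x)=u^+\quad\mbox{for }x_1>0,\qquad u^0(x)=u^-\quad\mbox{for }x_1<0.
$$
Then there exist $T>0$ and regular entropy solutions $u^{(\zeta)}$, $\zeta\in[0,1]$, to
\eqref{1.eq}-\eqref{1.bic} on $(0,T)$, no two of which coincide on any interval $(0,\tau)$.
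They satisfy $\|\na u^{(\zeta)}(t)\|_{L^\infty}\le Ct^{-1/2}$.
\end{theorem}

\begin{remark}\rm
The hypotheses (H1)-(H4) of \cite{ChJu19} are met, with zero drift, if $f$ satisfies the
conditions stated there; $f=0$ is admissible. Both the detailed-balance condition and the
weak cross-diffusion condition hold. Each $u^{(\zeta)}$ can then be continued beyond $T$ as
a renormalized solution by \cite{ChJu17}, so there is a continuum of global renormalized
solutions. The weak-strong uniqueness theorem of \cite{ChJu19} therefore becomes false if
the Lipschitz bound on the strong solution $v$ is replaced by
$|\na v|+t^{1/2}|\pa_tv|\le Ct^{-1/2}$. In particular, it does not suffice that
$\na v\in L^p(0,T;L^\infty(\Omega))$ for all $p<2$. Neither entropy inequalities nor
regularity for $t>0$ can single out one solution.
\qed
\end{remark}

The phenomenon is also visible for classical solutions. They obey no stability estimate
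that depends only on upper and lower bounds of the densities.

\begin{corollary}[Loss of stability]\label{cor}
In the setting of Theorem \ref{thm.main}, there exist $t_*>0$, $c>0$, and solutions
$v^k,w^k\in C^\infty(\overline\Omega\times[0,t_*])$ to \eqref{1.eq} with no-flux boundary
conditions, taking values in a fixed compact subset of $(0,\infty)^n$, such that
$$
  \|v^k(0)-w^k(0)\|_{L^\infty}\to0\quad\mbox{as }k\to\infty,\qquad
  \|v^k(t_*)-w^k(t_*)\|_{L^1}\ge c.
$$
\end{corollary}

Two questions are not settled here: uniqueness for two species with discontinuous data, and
uniqueness for smooth data after a possible loss of regularity.

Section \ref{sec.aux} contains the spectral and parabolic tools. Theorem \ref{thm.main} and
Corollary \ref{cor} are proved in section \ref{sec.proof}. The instability mechanism is in
section \ref{sec.frozen}.


\section{Some auxiliary results}\label{sec.aux}

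We write $\mathcal S$ for the Schwartz space on $\R$, and $\mathcal E$ for the space of
smooth functions whose derivative belongs to $\mathcal S$. Functions in $\mathcal E$ have
limits at $\pm\infty$, and $\mathcal E$ is stable under products and smooth compositions.

We call $(A,S,\delta)$ {\em admissible} with constant $C_0$ if $\delta\in[0,1]$, $A$ and $S$
are real square matrices with entries in $\mathcal E$, $S$ is diagonal, and
$$
  |A|+|S|\le C_0,\qquad z\cdot Sz\ge|z|^2/C_0,\qquad z\cdot SAz\ge|z|^2/C_0
$$
on $\R$ for all real vectors $z$. We set
\begin{equation}\label{2.L}
  \LL z=(Az)''+\frac\delta2yz',\qquad \varpi=|A'|^2+|S'|^2+\delta|y||S'|.
\end{equation}
A number $\lambda\in\C$ is an {\em eigenvalue} of $\LL$ if $\LL z=\lambda z$ has a nonzero
complex solution $z\in H^1(\R)$.

\begin{lemma}\label{lem.res}
Let $(A,S,\delta)$ be admissible. The eigenvalues of $\LL$ in $\{\re\lambda>0\}$ are
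isolated, and the eigenfunctions belong to $\mathcal S$. In this half-plane,
$(\lambda-\LL)^{-1}:L^2(\R)\to H^1(\R)$ is meromorphic, with poles only at the eigenvalues.
Away from them, it maps $\mathcal S$ to $\mathcal S$, with bounds that are locally uniform
in $\lambda$.
\end{lemma}

\begin{proof}
Let $V\ge0$ be bounded, $\re\lambda>0$, and let $z\in H^1(\R)$ solve
$(\lambda-\LL+V)z=g\in L^2(\R)$. We test with $S\bar z$ and take the real part. The drift
contributes
$$
  \frac\delta4\int_\R\bar z\cdot(S+yS')z\,dy\ge-\frac\delta4\int_\R|y||S'||z|^2dy.
$$
By Young's inequality, with $C_1$ depending only on $C_0$,
\begin{equation}\label{2.en}
  \int_\R\big((\re\lambda+V)|z|^2+|z'|^2\big)dy
  \le C_1\int_\R\big(\varpi|z|^2+|g||z|\big)dy.
\end{equation}
The computation is justified by inserting a cutoff $\chi(y/R')$, since the additional terms
are bounded by $C\int_{|y|\ge R'}(|z|^2+|z'|^2)dy$.

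Fix $\lambda_*>0$. Choose $R$ with $C_1\varpi\le\lambda_*/2$ for $|y|\ge R$, and let
$V=V_01_{[-R,R]}$ with $V_0\ge C_1\sup\varpi$. For $\re\lambda>\lambda_*$, \eqref{2.en} gives
$\|z\|_{H^1}\le C\|g\|_{L^2}$. The same bound holds for the Dirichlet problems on bounded
intervals, and exhausting $\R$ yields existence. Hence,
$\mathcal R(\lambda)=(\lambda-\LL+V)^{-1}:L^2\to H^1$ is bounded and holomorphic, and
$\mathcal T(\lambda)=V\mathcal R(\lambda)$ is compact on $L^2$. The equation
$(\lambda-\LL)z=g$ is equivalent to
$$
  z=\mathcal R(\lambda)\varphi,\qquad (I-\mathcal T(\lambda))\varphi=g.
$$
Thus, $\lambda$ is an eigenvalue if and only if $I-\mathcal T(\lambda)$ is not invertible.
By \eqref{2.en} with $V=0$, there are no eigenvalues with $\re\lambda>C_1\sup\varpi$. The
analytic Fredholm theorem \cite[Theorem VI.14]{ReSi80} shows that
$(I-\mathcal T(\lambda))^{-1}$ is meromorphic.

For the decay, let $(\lambda-\LL)z=g\in\mathcal S$ and test with $wS\bar z$, where
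$w=\min\{1+y^2,R'\}^k$. The new part of the drift term has a favorable sign, because
$yw'\ge0$. Since $|w'|\le C_kw/(1+|y|)$, we obtain \eqref{2.en} with the weight $w$, with
$V=0$, and with $\varpi+C_k/(1+y^2)$ in place of $\varpi$. This function vanishes at
infinity, so
$$
  \int_\R w(|z|^2+|z'|^2)dy\le C\int_\R w|g|^2dy+C\|z\|_{L^2}^2
$$
uniformly in $R'$. We let $R'\to\infty$ and estimate the higher derivatives from the equation.
\end{proof}

\begin{lemma}[Persistence of eigenvalues]\label{lem.pers}
Let $(A_j,S_j,\delta_j)$ and $(A,S,\delta)$ be admissible with a common constant. Assume that
$A_j\to A$ uniformly, $\delta_j\to\delta$, and
\begin{equation}\label{2.tight}
  \sup_j\sup_\R\varpi_j<\infty,\qquad
  \lim_{R\to\infty}\limsup_{j\to\infty}\sup_{|y|\ge R}\varpi_j=0.
\end{equation}
If $\LL$ has an eigenvalue with positive real part, then so does $\LL_j$ for all large $j$.
\end{lemma}

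\begin{proof}
Let $\lambda_0$ be the eigenvalue and $\lambda_*=\re\lambda_0/2$. By \eqref{2.tight}, the
previous proof works with the same $V$ for $\LL$ and for all $\LL_j$ with $j$ large. Let
$g_j\rightharpoonup g$ weakly in $L^2$ and $\lambda_j\to\lambda$ with $\re\lambda>\lambda_*$.
Then $\mathcal R_j(\lambda_j)g_j$ is bounded in $H^1$. Every weak limit solves the limit
equation and so equals $\mathcal R(\lambda)g$, and the convergence is strong in $L^2(-R,R)$.
The same holds for $\mathcal R(\lambda_j)g_j$. Consequently, $\mathcal T_j\to\mathcal T$ in
operator norm, locally uniformly in $\lambda$.

Take a small closed disc around $\lambda_0$ whose boundary contains no eigenvalue of $\LL$.
For large $j$, the operators $(I-\mathcal T_j)^{-1}$ are uniformly bounded on this boundary.
If infinitely many $\LL_j$ had no eigenvalue in the disc, the maximum principle would bound
$(I-\mathcal T_j(\lambda_0))^{-1}$ along a subsequence. Then $I-\mathcal T(\lambda_0)$ would
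be injective, a contradiction.
\end{proof}

The next lemma turns an approximate solution into an exact one. We write
$F(u+w)=F(u)+A(u)w+Q(w,w)$ with a symmetric bilinear map $Q$.

\begin{lemma}[Correction]\label{lem.corr}
Let $a_{i0}>0$, $a_{ij}=a_{ji}\ge0$, let $f$ be smooth, let
$\mathcal K\subset(0,\infty)^n$ be compact, and let $B>0$. There exists $m_0\ge1$ with the
following property. Let $T_0\le1$ and let $v:[-1,1]\times(0,T_0]\to\mathcal K$ be smooth and
independent of $x$ near $x=\pm1$. Assume that
$$
  t|v_t|+t|v_{xx}|+t^{1/2}|v_x|\le B,\qquad |v_t-F(v)_{xx}-f(v)|\le C_*t^m
$$
for some $m\ge m_0$ and $C_*>0$. Then there exist $T,C>0$, depending on $v$ only through
$\mathcal K,B,T_0,C_*,m$, and a smooth positive solution $u$ to \eqref{1.eq} on
$[-1,1]\times(0,T]$ with no-flux boundary conditions such that
$$
  \|u(t)-v(t)\|_{H^1}\le Ct^m,\qquad t|u_t|+t^{1/2}|u_x|\le C.
$$
\end{lemma}

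\begin{proof}
By \eqref{1.pos}, the eigenvalues of $A(u)$ have positive real part. By Amann's theorem
\cite{Ama90,Ama93}, for each $\tau\in(0,T_0)$ there is a smooth solution $u^\tau$ with
$u^\tau(\tau)=v(\tau)$. It exists as long as it is bounded in $H^1$ and stays in a compact
subset of $(0,\infty)^n$. Let $w=u^\tau-v$, $S=h''(v)$, and $r=v_t-F(v)_{xx}-f(v)$. Then
$w_x=0$ at $x=\pm1$, and
$$
  w_t=A(u^\tau)w_{xx}+G,\qquad
  G=2Q(w,v_{xx})+4Q(v_x,w_x)+2Q(w_x,w_x)+f(u^\tau)-f(v)-r.
$$
As long as $\|w\|_{L^\infty}\le\eps$, with $\eps$ small, we have
$z\cdot SA(u^\tau)z\ge c|z|^2$ and
$$
  |G|\le C\big(t^{-1}|w|+t^{-1/2}|w_x|+|w_x|^2\big)+|r|.
$$
Consider $E=t^{-1}\|w\|_{L^2}^2+\int w_x\cdot Sw_x\,dx$. We use
$$
  \frac{d}{dt}\int w_x\cdot Sw_x\,dx
  =\int w_x\cdot S_tw_x\,dx-2\int(Sw_{xx}+S_xw_x)\cdot w_t\,dx,
$$
the bounds $|S_t|\le C/t$, $|S_x|\le Ct^{-1/2}$, and
$\|w_x\|_{L^4}^4\le C\eps^2\|w_{xx}\|_{L^2}^2$. After reducing $\eps$, Young's inequality gives
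\begin{equation}\label{2.E}
  \frac{dE}{dt}+c\|w_{xx}\|_{L^2}^2\le\frac{C_2}{t}E+C_2\|r\|_{L^2}^2,
\end{equation}
where $\eps$, $c$, and $C_2$ depend only on $F$, $f$, $\mathcal K$, and $B$. Set
$m_0=C_2+1$. Since $E(\tau)=0$, we infer that $E(t)\le Ct^{2m+1}$, uniformly in $\tau$.
Therefore, the condition $\|w\|_{L^\infty}\le\eps$ holds up to a time $T>0$ that does not
depend on $\tau$, and $u^\tau$ exists on $[\tau,T]$ for $\tau<T$.

By \eqref{2.E}, $w$ is bounded in $L^\infty(\tau,T;H^1)\cap H^1(\tau,T;L^2)$, and hence in
$C^{1/4}$ in space and time. Extend $u^\tau$ by even reflection at $x=\pm1$. For
$t_0\in[2\tau,T]$, the functions $u^\tau(x_0+t_0^{1/2}x,t_0t)$ are then uniformly H\"older
continuous for $1/2\le t\le1$. They solve a parabolic system in divergence form with
uniformly H\"older continuous coefficients. Interior Schauder estimates and the usual
bootstrap bound all their derivatives for $3/4\le t\le1$, uniformly in $x_0$, $t_0$, and
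$\tau$. A subsequence of $(u^\tau)$ thus converges as $\tau\to0$ to a solution with the
stated properties.
\end{proof}


\section{Proof of Theorem \ref{thm.main}}\label{sec.proof}

It suffices to treat $d=1$, since the solutions can be extended as functions of $x_1$ alone.
We first construct an unstable self-similar solution for $f=0$ and $n=3$. For small
$\delta>0$ and $\kappa\ge0$, let
\begin{equation}\label{3.F}
\begin{aligned}
  F_1&=u_1(1+\kappa u_1+u_2+u_3),\\
  F_2&=u_2(1+u_1+\kappa u_2+\kappa u_3),\\
  F_3&=\delta u_3(1+\kappa u_1+\kappa^2u_2+\kappa u_3).
\end{aligned}
\end{equation}
If $\kappa>0$, all coefficients are positive, and they are symmetric in the variables
$(u_1,u_2,u_3/(\delta\kappa))$. With $y=x/\sqrt{\delta t}$, the function $U(y)$ solves
$\pa_tu=F(u)_{xx}$ if and only if
\begin{equation}\label{3.prof}
  F(U)''+\frac\delta2yU'=0.
\end{equation}
Moreover, $t^{\lambda/\delta}Z(y)$ solves the linearized equation if and only if
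$\LL Z=\lambda Z$, where $\LL$ is given by \eqref{2.L} with $A=A(U(y))$.

For $\kappa=0$, the third equation in \eqref{3.prof} is solved by
$$
  \eta(y)=b\int_{-\infty}^ye^{-s^2/4}ds,\qquad b>0.
$$
In this case, we write $\widehat F=(F_1,F_2)$, and $\widehat A$ for its Jacobian with respect
to $(u_1,u_2)$. For each $u_3\ge0$, the map $\widehat F(\cdot\,;u_3)$ is a diffeomorphism of
$(0,\infty)^2$. Indeed, $u_2=F_2/(1+u_1)$, after which $F_1$ is strictly increasing in $u_1$,
and $\det\widehat A>0$. The matrix $\diag(1/u_1,1/u_2)\widehat A$ is symmetric and positive
definite.


\subsection{Instability in a frozen environment}\label{sec.frozen}

Given $q>0$, define $(U_1,U_2)(y)$ by $\widehat F(U_1,U_2;\eta)=(q,q)$, and let
$\widehat A^0(y)$ be the matrix $\widehat A$ at this state.

\begin{proposition}\label{prop.frozen}
There exist $q\ge2$ and $b>0$ such that the operator $z\mapsto(\widehat A^0z)''$ has an
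eigenvalue with positive real part.
\end{proposition}

\begin{proof}
Let $X$ be large and $q=e^{2X}$. All constants in this proof are independent of $X$.

{\em Step 1: The ramp.} The function $\eta$ is log-concave. Moreover,
$(\log\eta)''\ge-1/2$, because $e^{y^2/4}\eta(y)=b\int_0^\infty e^{yt/2-t^2/4}dt$ is
log-convex. Since $\eta'/\eta\to\infty$ as $y\to-\infty$, we can choose $y_0$ with
$K:=\eta'(y_0)/(2\eta(y_0))\ge3X$, and then $b$ with $\eta(y_0)=1$. We use the variable
$s=K(y-y_0)$, which only multiplies the eigenvalues by $K^{-2}$. Then $\eta$ is increasing
and bounded, and
\begin{equation}\label{3.ramp}
  \eta\le e^{2s}\quad\mbox{on }\R,\qquad \eta\ge\tfrac12e^{2s}\quad\mbox{on }[0,3X].
\end{equation}

{\em Step 2: Fast and slow fields.} Let $D=1+\eta$. The steady state satisfies $U_2=DU_1$
and $DU_1(1+U_1)=q$, and
$$
  \widehat A^0=\begin{pmatrix}D+U_2&U_1\\U_2&1+U_1\end{pmatrix}.
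$$
Introduce $\gamma=(\widehat A^0z)_1$ and
$\psi=(\widehat A^0z)_1-(\widehat A^0z)_2=Dz_1-z_2$, and set
$$
  \theta=\frac1{D(1+2U_1)}=\frac1{\sqrt{D^2+4qD}},\qquad
  \omega=\theta U_1,\qquad \sigma=\eta\theta,\qquad \rho=1-\sigma U_1.
$$
Then $z_1=\theta\gamma+\omega\psi$ and $z_1-z_2=\psi-\eta z_1$. The eigenvalue problem
$(\widehat A^0z)''=\lambda z$ becomes
\begin{equation}\label{3.sys}
  \gamma''=\lambda(\theta\gamma+\omega\psi),\qquad \psi''=\lambda(\rho\psi-\sigma\gamma).
\end{equation}
Let $\theta_-=\theta(-\infty)=(1+4q)^{-1/2}$ and $s_+=\max\{s,0\}$. The following bounds
result from \eqref{3.ramp}, $\omega\le1/(2D)$, and $U_1\le q/D$:
\begin{equation}\label{3.coef}
\begin{aligned}
  &\theta\le\theta_-\le e^{-X},\quad \sigma\le\min\{1,e^{s-X}\}&&\mbox{on }\R,\\
  &|\theta-\theta_-|\le Ce^{2s-X}&&\mbox{for }s\le0,\\
  &\theta\le Ce^{-X-s}&&\mbox{for }0\le s\le3X,\\
  &\omega\le Ce^{-2s_+}&&\mbox{for }s\le3X,\\
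  &\theta\le Ce^{-6X},\quad U_1\le Ce^{-4X}&&\mbox{for }s\ge3X.
\end{aligned}
\end{equation}
Furthermore, $\omega\ge c$ on $[0,1]$ and $\sigma\ge c$ on $[X-1,X]$. Finally,
$2\sigma U_1=(1-1/D)(1-D\theta)$ and $D\theta\le\sqrt{D/(4q)}$ show that
\begin{equation}\label{3.rho}
  \frac12\le\rho\le1,\qquad
  \int_0^X\Big(\rho-\frac12\Big)ds\le\frac12\int_0^X\Big(\frac1D+D\theta\Big)ds\le C.
\end{equation}

From now on, $|\lambda|<2$ and $\re\lambda=2\nu^2$ with $1/4<\nu<3/4$. We use repeatedly the
following consequence of Kato's inequality and the maximum principle. If $p$ is bounded
above and below by positive constants, the Green function of $-\pa_s^2+\lambda p$ is bounded
in modulus by that of $-\pa_s^2+(\re\lambda)p$. This holds on $\R$, and on a half-line with
Dirichlet condition. The same comparison holds for bounded solutions of the homogeneous
equation on a half-line with boundary value one.

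{\em Step 3: The slow field.} Let $G_\lambda$ be the Green function of
$-\pa_s^2+\lambda\rho$ on $\R$. The second equation in \eqref{3.sys} is solved by
$\psi=\Psi\gamma$, where
$$
  (\Psi g)(s)=\lambda\int_\R G_\lambda(s,s')\sigma(s')g(s')ds'.
$$
Since $\rho\ge1/2$, we have $|G_\lambda(s,s')|\le Ce^{-\nu|s-s'|}$. With the bound for
$\sigma$ and $e^{-\nu|s-s'|}\le e^{\nu(s-s')}$, this gives
\begin{equation}\label{3.Psi}
  \|\Psi g\|_{L^\infty}\le C\|g\|_{L^\infty},\qquad
  |(\Psi g)(s)|\le Ce^{\nu(s-X)}\sup_{s'\in\R}\frac{|g(s')|}{1+|s'-X|}.
\end{equation}
The strength of the feedback is measured by the holomorphic function
$$
  \Gamma(\lambda)=\lambda\int_{-\infty}^{3X}\omega\,(\Psi1)\,ds.
$$
We claim that
\begin{equation}\label{3.Gamma}
  |\Gamma(\lambda)|\le Ce^{-\nu X},\qquad \Gamma(1/2)\ge ce^{-X/2}.
\end{equation}
The upper bound follows from \eqref{3.coef} and \eqref{3.Psi}. For the lower bound, let
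$\varphi>0$ solve $\varphi''=\rho\varphi/2$ and decay at $+\infty$. Then
$\ell=-\varphi'/\varphi$ satisfies $1/2\le\ell\le1/\sqrt2$ and $\ell^2=\ell'+\rho/2$. By
\eqref{3.rho},
$$
  \int_0^X\Big(\ell-\frac12\Big)ds\le\int_0^X\Big(\ell^2-\frac14\Big)ds
  =\ell(X)-\ell(0)+\frac12\int_0^X\Big(\rho-\frac12\Big)ds\le C.
$$
Since $\rho\le1$, we have $G_{1/2}(s,s)\ge1/\sqrt2$. Hence, for $s\in[0,1]$ and
$s'\in[X-1,X]$,
$$
  G_{1/2}(s,s')=G_{1/2}(s,s)\exp\bigg(-\int_s^{s'}\ell\bigg)\ge ce^{-X/2}.
$$
The integrand of $\Gamma(1/2)$ is nonnegative, so \eqref{3.Gamma} follows.

{\em Step 4: The fast field.} We solve the first equation in \eqref{3.sys} on
$\R\setminus\{0\}$ with $\gamma(0)=1$, and compute the jump of $\gamma'$. Let $\phi$ be the
bounded solution to $\phi''=\lambda\theta\phi$ on $\R\setminus\{0\}$ with $\phi(0)=1$, and
let $\phi_*$ be the corresponding solution for $\re\lambda$. Both decay exponentially, and
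$|\phi|\le\phi_*\le1$. Landau's inequality
$\|g'\|_{L^\infty}^2\le4\|g\|_{L^\infty}\|g''\|_{L^\infty}$ on half-lines yields
$$
  |\phi(s)-1|\le C|s|e^{-X/2},\qquad |\phi_*'(3X)|\le Ce^{-3X}.
$$
Therefore,
\begin{equation}\label{3.tail}
  \int_0^\infty\theta|\phi|ds\le\int_0^{3X}\theta\,ds+\frac{|\phi_*'(3X)|}{\re\lambda}
  \le Ce^{-X},
\end{equation}
and in particular $|\phi'(0+)|\le Ce^{-X}$. On the left half-line, Green's identity with
$e^{\sqrt{\lambda\theta_-}s}$ gives
$$
  \phi'(0-)-\sqrt{\lambda\theta_-}
  =\lambda\int_{-\infty}^0(\theta-\theta_-)\phi\,e^{\sqrt{\lambda\theta_-}s}ds=O(e^{-X}).
$$

Let $\mathcal G$ be the inverse of $-\pa_s^2+\lambda\theta$ on $\R\setminus\{0\}$ with
Dirichlet condition at $s=0$. Its kernel is bounded in modulus by $|s'|$, and
$\|\mathcal G(\theta g)\|_{L^\infty}\le\|g\|_{L^\infty}/\re\lambda$. We use the first bound
for $s'\le3X$ and the second one, with $\omega=\theta U_1$, for $s'\ge3X$:
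$$
  \|\mathcal G(\omega\Psi g)\|_{L^\infty}
  \le C\|g\|_{L^\infty}\bigg(\int_{-\infty}^{3X}|s|e^{-2s_+}e^{\nu(s-X)}ds+e^{-4X}\bigg)
  \le Ce^{-\nu X}\|g\|_{L^\infty}.
$$
For large $X$, the equation $\gamma=\phi-\lambda\mathcal G(\omega\Psi\gamma)$ thus has a
unique bounded solution. It is holomorphic in $\lambda$ and satisfies
\begin{equation}\label{3.gamma}
  \|\gamma\|_{L^\infty}\le2,\qquad |\gamma(s)-1|+|\phi(s)-1|\le C(1+|s|)e^{-X/4}.
\end{equation}
The pair $(\gamma,\Psi\gamma)$ solves \eqref{3.sys}, except that $\gamma'$ may jump at $s=0$.
By Green's identity with $\phi$,
$$
  J(\lambda):=\gamma'(0-)-\gamma'(0+)
  =\phi'(0-)-\phi'(0+)+\lambda\int_\R\omega\phi\,(\Psi\gamma)\,ds.
$$
By \eqref{3.coef} and \eqref{3.tail}, the integral over $s\ge3X$ is $O(e^{-5X})$. On
$s\le3X$, we write $\phi\Psi\gamma-\Psi1=(\phi-1)\Psi\gamma+\Psi(\gamma-1)$ and use
\eqref{3.Psi}, \eqref{3.gamma}, and $1+|s|\le(1+X)(1+|s-X|)$. The result is
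\begin{equation}\label{3.J}
  J(\lambda)=\sqrt{\lambda\theta_-}+\Gamma(\lambda)+O\big(e^{-X}+Xe^{-X/4-\nu X}\big).
\end{equation}

{\em Step 5: A zero of $J$.} Write $\lambda=2\mu^2$ and $\beta(\mu)=e^{\mu X}\Gamma(2\mu^2)$.
In the disc $|\mu-1/2|\le X^{-1/2}$, we have $\nu=\re\mu+O(1/X)$. By \eqref{3.Gamma},
$|\beta|\le C$ in this disc and $\beta(1/2)\ge c$. We choose a sequence $X\to\infty$ along
which $\beta(1/2)\to\beta_0>0$. Cauchy's estimate shows that $\beta(1/2+\xi/X)\to\beta_0$
locally uniformly in $\xi\in\C$. Since $e^{X/2}\sqrt{\theta_-}\to1/\sqrt2$, we infer from
\eqref{3.J} that
$$
  e^{X/2}J\big(2(1/2+\xi/X)^2\big)\to\tfrac12+\beta_0e^{-\xi}
  \quad\mbox{locally uniformly in }\xi\in\C.
$$
The limit vanishes at $\xi=\log(2\beta_0)+\mathrm{i}\pi$. By Hurwitz's theorem, $J$ has a
zero $\lambda=1/2+O(1/X)$ for some large $X$, which we now fix.

For this $\lambda$, we obtain a nonzero bounded solution to $(\widehat A^0z)''=\lambda z$ on
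$\R$. The matrix $\widehat A^0$ converges rapidly at $\pm\infty$ to matrices with positive
eigenvalues. As $\re\lambda>0$, the limiting first-order systems are hyperbolic, so $z$ and
$z'$ decay exponentially. Hence, $\lambda$ is an eigenvalue.
\end{proof}


\subsection{An unstable self-similar solution}

We keep $q$ and $b$ fixed and switch on first $\delta$ and then $\kappa$.

\begin{proposition}\label{prop.prof}
Let $n\ge3$. There exist $a_{i0}>0$, $a_{ij}=a_{ji}>0$, $\delta\in(0,1)$, and a solution
$U\in\mathcal E$ to \eqref{3.prof}, with values in a compact subset of $(0,\infty)^n$, such
that $\LL z=(A(U)z)''+\frac\delta2yz'$ has an eigenvalue with positive real part.
\end{proposition}

\begin{proof}
{\em Step 1: The case $\kappa=0$, $\delta>0$.} Let $U_3=\eta+\delta$. We determine
$\widehat U=(U_1,U_2)$ from the first two equations in \eqref{3.prof}, written as the
initial-value problem
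$$
  \widehat F(\widehat U;U_3)'=W,\quad W'=-\frac\delta2y\widehat U',\qquad
  \widehat F(\widehat U;U_3)|_{y=0}=(q,q),\quad W(0)=0.
$$
We consider $y>0$; the other half-line is treated in the same way. As long as
$\int_0^y|W|ds\le1$, the function $\widehat U$ stays in a compact subset of $(0,\infty)^2$
that does not depend on $\delta\le1$, and $\widehat U'=\widehat A^{-1}W+O(\eta')$. With
$\widehat S=\diag(1/U_1,1/U_2)$, the matrix $\widehat S\widehat A^{-1}$ is uniformly positive
definite, and $|\widehat S'|\le C(|W|+\eta')$. Therefore, $N=(W\cdot\widehat SW)^{1/2}$
satisfies
$$
  N'\le\big(-2c\delta y+C|W|+C\eta'\big)N+C\delta y\eta'.
$$
For small $\delta$, Gronwall's lemma gives
$$
  |W(y)|\le C\delta\int_0^ye^{-c\delta(y^2-s^2)}s\eta'(s)ds\le C\delta e^{-c\delta y^2},
  \qquad\int_0^y|W|ds\le C\sqrt\delta<1.
$$
Hence, the solution is global. It converges uniformly to the steady state of section
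\ref{sec.frozen} as $\delta\to0$, and
$|\widehat U'|\le C(\eta'+\delta e^{-c\delta y^2})$. Differentiating the equation shows that
$\widehat U\in\mathcal E$.

The triples $(\widehat A,\widehat S,\delta)$ are admissible with a common constant, and
$\varpi\le C((1+|y|)\eta'+\delta)$. By Proposition \ref{prop.frozen} and Lemma
\ref{lem.pers}, the operator $(\widehat Az)''+\frac\delta2yz'$ has an eigenvalue with
positive real part for some $\delta>0$, which we now fix. For $\kappa=0$, the full matrix is
$$
  A(U)=\begin{pmatrix}\widehat A&*\\0&\delta\end{pmatrix}.
$$
Extending the eigenfunction by $z_3=0$, we obtain an eigenfunction of the full operator. The
triple $(A(U),S,\delta)$ is admissible for $S=\diag(1/U_1,1/U_2,S_3)$ if the constant $S_3$
is large.

{\em Step 2: The case $\kappa>0$.} We write \eqref{3.prof} for the system \eqref{3.F} as
$$
  U_\kappa'=A_\kappa(U_\kappa)^{-1}W_\kappa,\qquad
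  W_\kappa'=-\frac\delta2yA_\kappa(U_\kappa)^{-1}W_\kappa,
$$
and prescribe at $y=0$ the same values as for $\kappa=0$. For $u$ in a neighborhood of
$U(\pm\infty)$ and small $\kappa$, the matrix $S(\pm\infty)A_\kappa(u)^{-1}$ has a uniformly
positive definite symmetric part. As long as $U_\kappa$ stays in this neighborhood, it
follows that
$$
  |W_\kappa(y)|\le C|W_\kappa(\pm R)|e^{-c(y^2-R^2)}\qquad\mbox{for }\pm y\ge R.
$$
Choose $R$ so large that, for $\kappa=0$, the value $U(\pm R)$ is very close to its limit and
$W(\pm R)$ is very small. By continuous dependence on $[-R,R]$, the same holds for small
$\kappa$, and the last estimate keeps $U_\kappa$ in the neighborhood for all $|y|\ge R$.
Thus, $|U_\kappa'|\le Ce^{-cy^2}$ uniformly in $\kappa$, $U_\kappa\in\mathcal E$, and
$U_\kappa\to U$ uniformly as $\kappa\to0$. In particular, $U_\kappa$ takes values in a
compact subset of $(0,\infty)^3$. Lemma \ref{lem.pers} applies to
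$(A_\kappa(U_\kappa),S,\delta)$ and yields an eigenvalue with positive real part for some
$\kappa>0$.

{\em Step 3: Normalization.} We divide the third component of the profile and of the
eigenfunction by $\delta\kappa$, which makes $(a_{ij})$ symmetric. If $n>3$, we split the
third species into $n-2$ species with identical coefficients, and we distribute the third
components equally among them.
\end{proof}

We fix the objects of Proposition \ref{prop.prof} and set $u^\pm=U(\pm\infty)$. By
\eqref{1.pos}, the triple $(A(U),h''(U),\delta)$ is admissible. Let $\delta\Lambda$ be the
eigenvalue, with $\alpha:=\re\Lambda>0$, and let $Z\in\mathcal S$ be an eigenfunction. After
multiplying $Z$ by a constant, we may assume that $\re Z\neq0$.


\subsection{Approximate solutions}

In the variables $(y,t)$, the function $U+w$ solves \eqref{1.eq} if and only if
\begin{equation}\label{3.w}
  \mathcal Dw=\delta^{-1}Q(w,w)''+tf(U+w),\qquad \mathcal D:=t\pa_t-\delta^{-1}\LL.
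\end{equation}
A {\em term of order} $\mu\in\C$ is a function $t^\mu P(\log t,y)$, where $P$ is a
polynomial in $\log t$ with coefficients in $\mathcal E$.

\begin{lemma}\label{lem.term}
Let $\re\mu>0$. Every term of order $\mu$ is the image under $\mathcal D$ of a term of order
$\mu$.
\end{lemma}

\begin{proof}
If $g\in\mathcal E$, then $\LL g\in\mathcal S$. By Lemma \ref{lem.res}, the function
$$
  z_\xi=\xi^{-1}g+\xi^{-1}(\delta\xi-\LL)^{-1}\LL g\in\mathcal E
$$
solves $(\xi-\delta^{-1}\LL)z_\xi=g$ and is meromorphic in $\re\xi>0$. Integrating over a
small circle around $\mu$, we set
$$
  w=\frac{k!}{2\pi\mathrm i}\oint\frac{t^\xi z_\xi}{(\xi-\mu)^{k+1}}d\xi.
$$
Then $\mathcal Dw=t^\mu(\log t)^kg$. The pole at $\mu$ has finite order, and the Schwartz
bounds are uniform on the circle. Hence, $w$ is a term of order $\mu$.
\end{proof}

We look for a formal solution to \eqref{3.w} of the form
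$$
  w=\sum_{j+k+l\ge1}\zeta^{j+k}w_{jkl},\qquad
  w_{jkl}\mbox{ a term of order }j\Lambda+k\overline\Lambda+l,
$$
where $j,k,l\ge0$ are integers and $\zeta\in[0,1]$. We insert this series into \eqref{3.w},
expand $f$ around $U$, and collect terms with the same index $(j,k,l)$, the factor $t$
raising $l$ by one. For the indices $(1,0,0)$ and $(0,1,0)$, the right-hand side vanishes,
and we choose
$$
  w_{100}=t^\Lambda Z,\qquad w_{010}=\overline{w_{100}}.
$$
For any other index, the right-hand side is a term of the required order that involves only
componentwise smaller indices. Lemma \ref{lem.term} thus defines all $w_{jkl}$ recursively,
independently of $\zeta$. Since \eqref{3.w} has real coefficients, we can arrange that
$w_{kjl}=\overline{w_{jkl}}$.

Given $m>\alpha$, let $V^{(\zeta)}$ be the sum of $U$ and of the finitely many
$\zeta^{j+k}w_{jkl}$ with $(j+k)\alpha+l\le m+2$. This function is real-valued. Its residual
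in \eqref{3.w} consists of terms whose orders have real part larger than $m+2$, and of a
Taylor remainder of $f$ that is $O(t^{m+2})$. Its residual in \eqref{1.eq} is therefore
$O(t^m)$, uniformly in $y\in\R$ and $\zeta\in[0,1]$. Every $\zeta$-dependent term other than
the two leading ones has an order with real part at least $\alpha+\min\{\alpha,1\}$. Hence,
uniformly in $y$,
\begin{equation}\label{3.diff}
  V^{(\zeta)}-V^{(\zeta')}=2(\zeta-\zeta')\re(t^\Lambda Z)+o(t^\alpha)
  \quad\mbox{as }t\to0.
\end{equation}

It remains to adapt $V^{(\zeta)}$ to the boundary. Let $V^{(\zeta)}_\pm(t)$ be its limits as
$y\to\pm\infty$. They solve $\pa_tu=f(u)$ up to $O(t^m)$. Choose $\chi\in C_0^\infty(-1,1)$
with $0\le\chi\le1$ and $\chi=1$ on $[-1/2,1/2]$, and set
$$
  v^{(\zeta)}(x,t)=\chi(x)V^{(\zeta)}\big(x/\sqrt{\delta t},t\big)
  +(1-\chi(x))V^{(\zeta)}_\pm(t)\qquad\mbox{for }\pm x\ge0.
$$
For $\pm x\ge1/2$, the difference $V^{(\zeta)}-V^{(\zeta)}_\pm$ and its derivatives vanish
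faster than any power of $t$. Thus, the residual of $v^{(\zeta)}$ is still $O(t^m)$.


\subsection{End of the proof}

Let $\mathcal K\subset(0,\infty)^n$ be a compact neighborhood of the closure of $U(\R)$. The
function $\bar u(x,t)=U(x/\sqrt{\delta t})$ satisfies
$t|\bar u_t|+t|\bar u_{xx}|+t^{1/2}|\bar u_x|\le B-1$ for some $B>1$. All other
contributions to $v^{(\zeta)}$ tend to zero as $t\to0$, both in the supremum norm and in
these weighted norms. Consequently, for every $m$ there exists $T_0>0$ such that
$v^{(\zeta)}$ satisfies the assumptions of Lemma \ref{lem.corr} on $(0,T_0]$, with
$\mathcal K$ and $B$ {\em independent of} $m$ and $\zeta$. We may therefore fix
$m>\max\{m_0,\alpha\}$. The lemma provides smooth solutions $u^{(\zeta)}$ on a common
interval $(0,T]$, with values in a fixed compact subset of $(0,\infty)^n$, such that
\begin{equation}\label{3.close}
  \|u^{(\zeta)}(t)-v^{(\zeta)}(t)\|_{H^1}\le Ct^m,\qquad
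  t|\pa_tu^{(\zeta)}|+t^{1/2}|\pa_xu^{(\zeta)}|\le C.
\end{equation}
By construction, $v^{(\zeta)}(t)\to u^0$ in $L^2(-1,1)$ as $t\to0$, and
$\|\pa_xv^{(\zeta)}(t)\|_{L^2}^2\le Ct^{-1/2}$. By \eqref{3.close}, the same holds for
$u^{(\zeta)}$. This proves properties (i) and (ii) of Definition \ref{def.sol}, and hence
(iii).

To see that the solutions differ, choose $y_*$ with $\re Z(y_*)\neq0$ and times $t_k\to0$
with $t_k^\Lambda=t_k^\alpha$. By \eqref{3.diff} and \eqref{3.close},
$$
  t_k^{-\alpha}\big(u^{(\zeta)}-u^{(\zeta')}\big)\big(y_*\sqrt{\delta t_k},t_k\big)
  \to2(\zeta-\zeta')\re Z(y_*),
$$
and the limit is nonzero for $\zeta\neq\zeta'$. This proves Theorem \ref{thm.main}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Choose $t_*\in(0,T)$ with $u^{(1)}(t_*)\neq u^{(0)}(t_*)$, and set
$v^k(t)=u^{(1)}(t+1/k)$ and $w^k(t)=u^{(0)}(t+1/k)$ for large $k$. These functions solve
\eqref{1.eq}, since the system is autonomous. By \eqref{3.diff} and \eqref{3.close},
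$\|v^k(0)-w^k(0)\|_{L^\infty}\le Ck^{-\alpha}$, while $v^k(t_*)-w^k(t_*)$ converges uniformly
to $u^{(1)}(t_*)-u^{(0)}(t_*)\neq0$.
\end{proof}


\end{document}
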